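\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}

\begin{document}

\title{Totally Positive Matrices with Many Equal Minors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Farber, Ray and Smorodinsky asked how often the value of a minor can be repeated in a totally positive matrix. We show that it can be repeated exponentially often: the $n\times n$ Hilbert matrix has at most $e^{n+o(n)}$ distinct minors, and therefore at least $(4/e)^{n-o(n)}$ equal ones. The same argument shows that the largest number of irreducible characters of the symmetric group $S_n$ having a common degree is $e^{\Theta(\sqrt n)}$. We then turn to minors of fixed order. The maximum number of equal $2\times2$ minors in an $n\times n$ totally positive matrix was known to lie between $n^{2+o(1)}$ and $O(n^{10/3})$. We prove that it lies between $\Omega(n^3)$ and $O(n^{3+1/7})$. We also construct $3\times n$ totally positive matrices with $\Omega(n^2)$ equal maximal minors. Finally, we disprove the conjecture of Farber, Ray and Smorodinsky that an $n\times n$ grid spans at most $n^{2+o(1)}$ axis-parallel rectangles of unit area.
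\end{abstract}

\section{Introduction and preliminaries}

\subsection{Incidences between points and curves}

For a finite set $P$ of points and a finite set $\Gamma$ of curves in the plane, write $I(P,\Gamma)$ for the number of pairs $(p,\gamma)\in P\times\Gamma$ with $p\in\gamma$. The known upper bounds on repeated minors come from estimates for such numbers, starting with the Szemer\'edi--Trotter theorem \cite{ST}. We will use its extension by Pach and Sharir.

\begin{theorem}[\cite{PS}]\label{thm:PS}
Fix $s\ge1$. If $P$ consists of $m$ points and $\Gamma$ consists of $N$ simple curves, any two of which have at most $s$ points in common, then
$$
I(P,\Gamma)=O\big(m^{\frac{s+1}{2s+1}}N^{\frac{2s}{2s+1}}+m+N\big).
$$
\end{theorem}

\subsection{Totally positive matrices}

Write $[n]=\{1,\ldots,n\}$, and let $A_{I,J}$ be the submatrix of $A$ with row set $I$ and column set $J$. A real matrix is \emph{totally positive} (TP) if all its minors are positive, and $TP_2$ if this holds for the minors of orders one and two. Multiplying a row or a column by a positive number preserves both properties. Two classical TP-matrices are the Hilbert matrix $H_n=\big(\frac1{i+j-1}\big)_{i,j\in[n]}$ and the Vandermonde matrix $V_{d,n}=(j^{\,i-1})_{i\in[d],\,j\in[n]}$; see \cite{FJ,Pinkus}.

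For a vector $g$, let $S^+(g)$ be the largest number of sign changes that can be obtained by assigning signs to its zero entries. The following is part of the variation diminishing property of Gantmacher and Krein.

\begin{theorem}[{\cite[Chapter 3]{Pinkus}}]\label{thm:VD}
If $g$ is a nontrivial linear combination of the rows of an $(s+1)\times n$ TP-matrix with $n\ge s+1$, then $S^+(g)\le s$.
\end{theorem}

Farber, Faulk, Johnson and Marzion \cite{FFJM} proved that the maximum number of equal entries in an $n\times n$ TP-matrix is $\Theta(n^{4/3})$, and asked about larger minors. Farber, Ray and Smorodinsky obtained the following bounds.

\begin{theorem}[\cite{FRS}]\label{thm:FRS}
For fixed $d$, a $d\times n$ TP-matrix has $O(n^{d-1+\frac1{d+1}})$ equal $d\times d$ minors. This is tight for $d=2$, and improves to $O(n^{11/5})$ for $d=3$. The maximum number of equal $2\times 2$ minors in an $n\times n$ $TP_2$ matrix is at least $n^{2+\Omega(1/\log\log n)}$ and at most $O(n^{10/3})$.
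\end{theorem}

Their lower bound comes from matrices whose $2\times2$ minors are the areas of the axis-parallel rectangles in a grid $A\times B$ with $|A|=|B|=n$. They conjectured that a given area occurs at most $n^{2+o(1)}$ times in such a grid. Farber and Postnikov \cite{FP} later studied equalities among minors of all orders, in the language of the positive Grassmannian. Their arrangements of equal minors have polynomial size, and we know of no earlier exponential lower bound.

We show that TP-matrices admit far more repetitions than these constructions suggest. Our main result is that the maximum number of equal minors in an $n\times n$ TP-matrix is $2^{\Theta(n)}$. No special construction is needed, since $H_n$ already has $(4/e)^{n-o(n)}$ equal minors. The reason is that its minors are products of powers of the primes below $2n$, and there are too few primes to tell them apart.

The same counting lemma applies to the hook length formula. Let $M(n)$ be the largest number of irreducible characters of $S_n$ that have the same degree. Moret\'o \cite{Moreto} conjectured that $M(n)\to\infty$, in connection with Brauer's Problem~1. Craven \cite{Craven} proved this by constructing partitions with identical multisets of hook lengths, a method that yields a small power of $n$. We prove that $M(n)\ge e^{0.54\sqrt n}$ for all large $n$, which determines $\log M(n)$ up to a constant factor.

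For $2\times2$ minors of $n\times n$ TP-matrices, we narrow the range of possible exponents from $[2,\frac{10}3]$ to $[3,\frac{22}7]$. For matrices whose $2\times2$ submatrices are uniformly far from singular, we obtain the exact order $\Theta(n^3)$. We also give a quadratic lower bound for $3\times n$ matrices and a counterexample to the conjecture on grids.

\subsection{Paper organization}

Section~\ref{sec:exp} contains the exponential lower bound and its application to character degrees. Section~\ref{sec:two} treats $2\times2$ minors, and gives an upper bound for every fixed order. Section~\ref{sec:three} deals with $3\times n$ matrices and Section~\ref{sec:grid} with grids. These four sections can be read independently. Section~\ref{sec:open} describes what remains open.

\section{Totally positive matrices with exponentially many equal minors}\label{sec:exp}

\subsection{Distinct minors}

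For $u,w\in\{-1,0,1\}^N$, define the positive rational number
$$
\Pi(u,w)=\prod_{1\le a<b\le N}(b-a)^{u_aw_b}.
$$
This number is determined by its exponents at the primes below $N$, and there are about $N/\ln N$ such primes. For random $u$ and $w$, a typical prime has an exponent that fluctuates by about $\sqrt N$. This suggests that $\Pi$ takes about $(\sqrt N)^{N/\ln N}=e^{N/2}$ values. We prove that this is an upper bound, even when all pairs $(u,w)$ are allowed. The proof uses the standard device of recording the few large Fourier coefficients and estimating the rest by Parseval's identity.

\begin{lemma}\label{lem:values}
As $u$ and $w$ range over $\{-1,0,1\}^N$, the number $\Pi(u,w)$ takes at most $e^{N/2+o(N)}$ distinct values.
\end{lemma}

\begin{proof}
Put $L=2N$ and $\omega=e^{2\pi i/L}$, and extend $u$ and $w$ by zeros to functions on $\Z/L\Z$. Let $c_h=\sum_a u_aw_{a+h}$. For $1\le h<N$ no nonzero term of this sum wraps around, so
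\begin{equation}\label{eq:Pi}
\Pi(u,w)=\prod_{h=1}^{N-1}h^{c_h}.
\end{equation}
With $\hat u(t)=\sum_a u_a\omega^{-at}$, Fourier inversion gives
$$
c_h=\sum_{t\in\Z/L\Z}\alpha_t\,\omega^{ht},\qquad\text{where}\quad \alpha_t=\frac1L\,\overline{\hat u(t)}\,\hat w(t).
$$
By the Cauchy--Schwarz inequality and Parseval's identity,
\begin{equation}\label{eq:l1}
\sum_t|\alpha_t|\le\|u\|_2\|w\|_2\le N.
\end{equation}

Let $K=\ln^2N$. Round the real and imaginary parts of each $\alpha_t/K$ to integers, always toward zero. Call the resulting vector in $\Z^{2L}$ the \emph{type} of $(u,w)$. By \eqref{eq:l1}, a type has $\ell^1$-norm at most $2N/K$, so it is a sum of at most $2N/K$ signed coordinate vectors. The number of types is therefore at most
$$
(4L+1)^{2N/K}=e^{O(N/\ln N)}.
$$
It remains to show that each type contributes at most $e^{N/2+o(N)}$ values.

Fix a pair $(u',w')$, with associated numbers $c'_h$ and $\alpha'_t$, and let $(u,w)$ be any pair of the same type. The real parts of $\alpha_t$ and $\alpha'_t$ differ by at most $2K$, and so do the imaginary parts. Hence $|\alpha_t-\alpha'_t|\le3K$ for every $t$. Using Parseval's identity and \eqref{eq:l1} once more, we get
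$$
\sum_{h\in\Z/L\Z}(c_h-c'_h)^2=L\sum_t|\alpha_t-\alpha'_t|^2\le 2N\cdot3K\cdot2N=12KN^2 .
$$
By the Cauchy--Schwarz inequality, $\sum_{h=1}^{N-1}|c_h-c'_h|\le4N^{3/2}\ln N$.

Now write
$$
\frac{\Pi(u,w)}{\Pi(u',w')}=\prod_{p\le N}p^{y_p},
$$
where $p$ runs over primes. An integer $h<N$ has at most $\log_2N$ prime factors, counted with multiplicity. So \eqref{eq:Pi} gives
$$
\sum_{p\le N}|y_p|\le R,\qquad\text{where}\quad R=\lceil 6N^{3/2}\ln^2N\rceil .
$$
Let $s$ be the number of primes up to $N$. The number of vectors in $\Z^s$ with $\ell^1$-norm at most $R$ is at most
$$
2^s\binom{R+s}{s}\le\big(2e(1+R/s)\big)^s .
$$
By the prime number theorem, $s=(1+o(1))N/\ln N$, and thus $R/s=O(N^{1/2}\ln^3N)$. The logarithm of the last bound is therefore at most
$$
s\big(\tfrac12\ln N+O(\ln\ln N)\big)=N/2+o(N).
$$
The vector $(y_p)$ determines $\Pi(u,w)$, so the lemma follows.
\end{proof}

\begin{theorem}\label{thm:distinct}
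The Hilbert matrix $H_n$ has at most $e^{n+o(n)}$ distinct minors. For every $d\le n$, the Vandermonde matrix $V_{d,n}$ has at most $e^{n/2+o(n)}$ distinct $d\times d$ minors, where the error term does not depend on $d$.
\end{theorem}

\begin{proof}
The minor of $V_{d,n}$ with column set $J$ equals $\prod_{a<b,\ a,b\in J}(b-a)$. This is $\Pi(u,u)$, where $u\in\{0,1\}^n$ is the indicator vector of $J$. Lemma~\ref{lem:values} with $N=n$ gives the second statement.

By Cauchy's determinant formula, the minor of $H_n$ with row set $I$ and column set $J$ equals
$$
\frac{\prod_{i<i',\ i,i'\in I}(i'-i)\ \prod_{j<j',\ j,j'\in J}(j'-j)}{\prod_{i\in I,\ j\in J}(i+j-1)} .
$$
Define $u\in\{-1,0,1\}^{2n}$ by $u_{n+1-i}=1$ for $i\in I$, by $u_{n+j}=-1$ for $j\in J$, and by zero elsewhere. Since $(n+j)-(n+1-i)=i+j-1$, the minor equals $\Pi(u,u)$. Now apply Lemma~\ref{lem:values} with $N=2n$.
\end{proof}

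\subsection{Repeated minors}

\begin{theorem}\label{thm:main}
The maximum number of equal minors in an $n\times n$ TP-matrix is $2^{\Theta(n)}$. More precisely, it is at most $4^n$, while $H_n$ has at least
$$
(4/e)^{n-o(n)}
$$
equal minors of order $\lfloor n/2\rfloor$. Likewise, $V_{d,2d}$ has at least $(4/e)^{d-o(d)}$ equal $d\times d$ minors.
\end{theorem}

\begin{proof}
An $n\times n$ matrix has $\binom{2n}{n}-1<4^n$ minors. Of these, $\binom{n}{\lfloor n/2\rfloor}^2=4^{n-o(n)}$ have order $\lfloor n/2\rfloor$. In $H_n$ they take at most $e^{n+o(n)}$ values by Theorem~\ref{thm:distinct}, so the pigeonhole principle gives the lower bound. In the same way, the $\binom{2d}{d}=4^{d-o(d)}$ maximal minors of $V_{d,2d}$ take at most $e^{d+o(d)}$ values.
\end{proof}

\begin{remark}
These repetitions are typical. For each fixed $\varepsilon>0$, at most $4^ne^{-\varepsilon n+o(n)}$ minors of $H_n$ have a value that occurs fewer than $(4/e)^ne^{-\varepsilon n}$ times.
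\end{remark}

\subsection{Repeated character degrees}

The irreducible characters of $S_n$ are indexed by the partitions $\lambda$ of $n$. By the hook length formula \cite{FRT}, the character indexed by $\lambda$ has degree $n!/h(\lambda)$, where $h(\lambda)$ is the product of the hook lengths of $\lambda$. The number of partitions satisfies $\ln p(n)\sim\pi\sqrt{2n/3}$, by the Hardy--Ramanujan formula.

\begin{theorem}\label{thm:Sn}
The largest number of irreducible characters of $S_n$ with a common degree satisfies
$$
M(n)\ge\exp\big((\ln4-1-o(1))\sqrt{2n}\,\big).
$$
In particular, $p(n)^{0.21}\le M(n)\le p(n)$ for all large $n$, and $\ln M(n)=\Theta(\sqrt n)$.
\end{theorem}

\begin{proof}
Let $k$ be the largest integer with $\lfloor k^2/2\rfloor\le n$, and put $t=n-\lfloor k^2/2\rfloor$. Then $k=\sqrt{2n}+O(1)$ and $0\le t\le k$.

There are $\binom{2k}{k}$ partitions with at most $k$ parts, each of size at most $k$. By Sylvester's theorem (see \cite{Stanley}), the number of them with a given sum is a symmetric and unimodal function of that sum on $\{0,\ldots,k^2\}$. Hence at least $\binom{2k}{k}/(k^2+1)$ of them have sum $\lfloor k^2/2\rfloor$. Insert a part of size $t$ into each of these. This operation is injective, so we obtain $4^{k-o(k)}$ partitions of $n$ of the form
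$$
k\ge\lambda_1\ge\cdots\ge\lambda_{k+1}\ge0 .
$$

For such a partition, let $N=2k+1$ and $J=\{\lambda_i+k+2-i: i\in[k+1]\}\subset[N]$. The cells of $\lambda$ correspond bijectively to the pairs $a<b$ with $a\in[N]\setminus J$ and $b\in J$, and the hook length of such a cell is $b-a$. Thus $h(\lambda)=\Pi(u,w)$, where $u$ and $w$ are the indicator vectors of $[N]\setminus J$ and $J$.

By Lemma~\ref{lem:values}, our partitions have at most $e^{k+o(k)}$ different hook products. So $(4/e)^{k-o(k)}$ of them give characters of the same degree. The last assertion follows from $(\ln4-1)\sqrt3/\pi=0.212\ldots$.
\end{proof}

\section{Equal $2\times2$ minors in $n\times n$ matrices}\label{sec:two}

\subsection{A cubic construction}

We arrange that on a three-parameter family of $2\times2$ submatrices, the diagonal product equals $1$ and the other product depends only on the upper row. Rescaling the rows then makes all these minors equal. Total positivity comes from the familiar fact that a large entrywise power of a $TP_2$ matrix is TP \cite{FJ}, which was also used in \cite{FFJM}.

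\begin{theorem}\label{thm:cubic}
For every $n$ there is an $n\times n$ TP-matrix with at least $\binom{\lceil n/2\rceil}{3}$ equal $2\times2$ minors.
\end{theorem}

\begin{proof}
Let $m=\lceil n/2\rceil$. Define a $2m\times2m$ integer matrix $E$ by the following formulas, in which $i,j,k,l\in[m]$:
\begin{align*}
E_{i,k}&=-(k-i)^2, & E_{i,m+l}&=(i+l)^2+3m(i-l)-6m^2,\\
E_{m+j,k}&=-(k-j)^2+3m(k-j), & E_{m+j,m+l}&=(j+l)^2 .
\end{align*}
Put $D_{a,b}=E_{a,b}+E_{a+1,b+1}-E_{a,b+1}-E_{a+1,b}$. Direct substitution gives
$$
D_{a,b}=\begin{cases}
2 & \text{if } a\ne m \text{ and } b\ne m,\\
m+4i+4 & \text{if } b=m \text{ and } a\in\{i,m+i\} \text{ with } 1\le i<m,\\
m+2 & \text{if } a=m \text{ and } b\ne m,\\
2m+4 & \text{if } a=b=m.
\end{cases}
$$
Summing these numbers over a rectangle shows that
\begin{equation}\label{eq:monge}
E_{a,b}+E_{a',b'}-E_{a,b'}-E_{a',b}\ge2\qquad\text{whenever } a<a' \text{ and } b<b'.
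\end{equation}

Take $q\ge(2m)!$ and let $A_{a,b}=q^{E_{a,b}}$. Expand an $r\times r$ minor of $A$ as a sum over permutations. By \eqref{eq:monge}, exchanging two values that form an inversion multiplies the absolute value of a term by at least $q^2$. So the diagonal term is at least $q^2$ times as large as each of the other $r!-1$ terms in absolute value. Hence the minor is positive, and $A$ is TP.

Now let $i,j,k,l\in[m]$ satisfy $k=i+j+l$. Then $k-i=j+l$ and $k-j=i+l$, so
$$
E_{i,k}+E_{m+j,m+l}=0\qquad\text{and}\qquad E_{i,m+l}+E_{m+j,k}=-6m(m-i).
$$
The minor with rows $i,m+j$ and columns $k,m+l$ therefore equals $1-q^{-6m(m-i)}$. For each $i<m$, divide row $i$ by this positive number. The matrix remains TP, and all these minors become $1$.

There is one such minor for each triple of positive integers with $i+j+l\le m$, so there are $\binom m3$ in all. None of them uses the last row or the last column, which we delete if $n$ is odd.
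\end{proof}

\subsection{Upper bounds}

The proof of the bound $O(n^{10/3})$ in \cite{FRS} considers each pair of rows separately. In a TP-matrix, all pairs of rows can be placed in a single incidence problem. This works for minors of any fixed order.

\begin{theorem}\label{thm:upper}
For fixed $r\ge1$, an $n\times n$ TP-matrix has $O(n^{2r-1+\frac1{4r-1}})$ equal $r\times r$ minors. In particular, it has $O(n^{22/7})$ equal $2\times2$ minors.
\end{theorem}

\begin{proof}
Let $A$ be the matrix and $\alpha$ the repeated value. We may assume that $n\ge2r$. For a set $I$ of $r$ rows and a set $K$ of $r-1$ columns, define $f_{I,K}\in\R^n$ by
$$
f_{I,K}(k)=\det\big(A_{I,K}\ \big|\ A_{I,\{k\}}\big).
$$
Expanding along the last column expresses $f_{I,K}$ as a combination of the rows in $I$, with all coefficients nonzero. The rows of $A$ are independent, so $f_{I,K}$ determines $I$. It also determines $K$, which is its zero set. Hence these vectors are distinct, and there are $N\le n^{2r-1}$ of them. The difference $g$ of any two is a nontrivial combination of some $2r$ rows, so $S^+(g)\le2r-1$ by Theorem~\ref{thm:VD}.

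Assign distinct small numbers $\varepsilon_f>0$ to the vectors $f$. Let $\gamma_f$ be the graph of the function on $[1,n]$ given by
$$
k+\theta\ \mapsto\ (1-\theta)f(k)+\theta f(k+1)+\varepsilon_f\,\theta(1-\theta)\qquad(k\in[n-1],\ 0\le\theta\le1).
$$
Consider two of the vectors, with difference $g$. If the numbers $\varepsilon_f$ are small enough, their curves meet over the open interval $(k,k+1)$ exactly once when $g(k)g(k+1)<0$, and not at all otherwise. They meet over the integer $k$ exactly when $g(k)=0$.

The total number of common points is at most $S^+(g)$. To see this, work outward from a nonzero entry of $g$ and give each zero entry the sign opposite to that of the entry visited just before it. Each zero then contributes a sign change of its own, in addition to the sign changes between adjacent nonzero entries.

Let $P=[n]\times\{\alpha\}$. A minor equal to $\alpha$, with row set $I$, last column $k$ and other columns $K$, gives an incidence between $(k,\alpha)$ and the curve of $f_{I,K}$. Different minors give different incidences. By Theorem~\ref{thm:PS} with $s=2r-1$, their number is
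$$
O\big(n^{\frac{2r}{4r-1}}N^{\frac{4r-2}{4r-1}}+n+N\big)=O\big(n^{2r-1+\frac1{4r-1}}\big).\qedhere
$$
\end{proof}

For $r=1$ this recovers the sharp bound of \cite{FFJM}. For $r=2$, the remaining factor $n^{1/7}$ can be removed when the $TP_2$ inequalities hold with room to spare.

\begin{definition}
Let $c>1$. A matrix $A$ with positive entries is \emph{$c$-separated} if $A_{i,k}A_{j,l}\ge c\,A_{i,l}A_{j,k}$ whenever $i<j$ and $k<l$.
\end{definition}

\begin{theorem}\label{thm:separated}
For every fixed $c>1$, the maximum number of equal $2\times2$ minors in a $c$-separated $n\times n$ matrix is $\Theta(n^3)$.
\end{theorem}

\begin{proof}
By \eqref{eq:monge}, the matrix of Theorem~\ref{thm:cubic} is $c$-separated once $q^2\ge c$. This gives the lower bound.

For the upper bound, scale $A$ so that the repeated value is $1$. The diagonal entries of a $2\times 2$ submatrix with determinant $1$ satisfy $1<A_{i,k}A_{j,l}\le c/(c-1)$, and their positions determine the submatrix. For $t\in\Z$, let $\nu_{i,t}$ be the number of entries of row $i$ in $[c^t,c^{t+1})$, and put $\nu_t=\sum_i\nu_{i,t}$. The number of unit minors is then at most
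$$
\sum_{|t+t'|=O(1)}\nu_t\nu_{t'}=O\Big(\sum_t\nu_t^2\Big)=O\Big(n\sum_{i,t}\nu_{i,t}^2\Big).
$$
For fixed $k<l$, the ratio $A_{i,l}/A_{i,k}$ grows by a factor of at least $c$ from each row to the next. It therefore lies in $(1/c,c)$ for at most two rows $i$. This gives $\sum_{i,t}\nu_{i,t}^2\le n^2+2n(n-1)$, and the bound $O(n^3)$ follows.
\end{proof}

\section{Totally positive matrices $3\times n$}\label{sec:three}

Theorem~\ref{thm:FRS} bounds the number of equal maximal minors in a $3\times n$ TP-matrix by $O(n^{11/5})$. The next construction comes within a factor $n^{1/5}$ of that bound. As in Theorem~\ref{thm:cubic}, we first make many minors depend on a single index.

\begin{theorem}\label{thm:three}
For every $n\ge3$ there is a $3\times n$ TP-matrix with at least $\binom{\lfloor n/3\rfloor}{2}$ equal $3\times3$ minors.
\end{theorem}

\begin{proof}
Expanding the determinant verifies the identity
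\begin{equation}\label{eq:parabolas}
\det\begin{pmatrix}1&1&1\\ s&2t&2z\\ s^2&2t^2&6z^2\end{pmatrix}=8z^3\qquad\text{when } t=s+z.
\end{equation}
Let $m=\lfloor n/3\rfloor$ and let $\varepsilon>0$ be small. Take the following $n$ points, which lie on three parabolas:
\begin{align*}
&(s,s^2) &&\text{with } s=-1+a\varepsilon, && a\in[m],\\
&(2t,2t^2) &&\text{with } t=b\varepsilon, && b\in[m],\\
&(2z,6z^2) &&\text{with } z=1+c\varepsilon, && c\in[n-2m].
\end{align*}
Apply the area-preserving affine map $(x,y)\mapsto(X,Y)=(x+10,\ y+3x+4)$, and list the images in order of increasing $X$. Let $A$ be the matrix with columns $(1,X,Y)^T$.

As $\varepsilon\to0$, the three groups of images tend to $(9,2)$, $(10,4)$ and $(12,16)$. Consider the segments joining consecutive images. Within each group their slopes increase strictly, and these slopes tend to $1$, $3$ and $9$ respectively. The slopes of the two segments between the groups tend to $2$ and $6$.

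So for small $\varepsilon$ all the slopes are positive and strictly increasing, and each exceeds the value of $Y/X$ at the left end of its segment. It follows that $X$, $Y$ and $Y/X$ are positive and strictly increasing along the list, and that the points form a strictly convex chain. The first statement says that the minors of $A$ of orders one and two are positive. The second says the same for order three. Thus $A$ is TP.

Divide each column of the third group by its value of $8z^3$. By \eqref{eq:parabolas}, every triple with $b=a+c$ now gives a minor equal to $1$. There are $\binom m2$ such triples.
\end{proof}

\section{Unit-area rectangles in non-uniform grids}\label{sec:grid}

It was shown in \cite{FRS} that for sets $A$ and $B$ of $n$ reals each, the equation
\begin{equation}\label{eq:grid}
(a-a')(b-b')=1,\qquad a,a'\in A,\quad b,b'\in B,
\end{equation}
has $O(n^{8/3})$ solutions. The conjectured bound was $n^{2+o(1)}$.

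Our counterexample adapts the method behind OpenAI's disproof of the Erd\H os unit distance conjecture \cite{OpenAI,Remarks,Sawin}, which takes boxes in number fields of growing degree and bounded root discriminant. Like the counterexample of Bloom, Sawin, Schildkraut and Zhelezov \cite{BSSZ} to the sum-product conjecture, it draws its multiplicative structure from the real embeddings. We claim no novelty for the method. For the hyperbola it reduces to a short application of Minkowski's theorem.

We need one deep fact, which follows from the Golod--Shafarevich theorem.

\begin{theorem}[see \cite{Martinet}]\label{thm:tower}
There is a positive integer $\lambda$ such that there are totally real number fields of arbitrarily large degree $D$ with discriminant at most $e^{2\lambda D}$.
\end{theorem}

\begin{theorem}\label{thm:grid}
There is a constant $\delta>0$ such that, for infinitely many $n$, there are sets $A$ and $B$ of $n$ reals each for which \eqref{eq:grid} has at least $n^{2+\delta}$ solutions.
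\end{theorem}

\begin{proof}
Take a field from Theorem~\ref{thm:tower} with $D\ge2$. Let $\mathcal O$ be its ring of integers and $\sigma_1,\ldots,\sigma_D$ its real embeddings, and put
$$
\mathcal B(T)=\{x\in\mathcal O:\ |\sigma_i(x)|\le T\text{ for all } i\}.
$$
Every nonzero $x\in\mathcal O$ satisfies $\prod_i|\sigma_i(x)|\ge1$. So a cube of side less than $1$ contains the image of at most one element of $\mathcal O$, and hence $|\mathcal B(T)|\le(2T+1)^D$. Also, $[-2T,2T]^D$ is covered by $4^D$ cubes of side $T$, and two elements in the same cube differ by an element of $\mathcal B(T)$. Hence $|\mathcal B(2T)|\le4^D|\mathcal B(T)|$.

Fix a positive integer $Y$, independent of $D$, such that
$$
(2Y+1)^{1/3}\ge32\cdot2^{\lambda+1}(2e^{2\lambda}+1),
$$
and put $T=e^{Y+\lambda}$. Let $Z$ be the set of vectors $z\in\Z^D$ with $\sum_iz_i=0$ and $|z_i|\le Y$ for all $i$. Pairing off the coordinates shows that $|Z|\ge(2Y+1)^{\lfloor D/2\rfloor}\ge(2Y+1)^{D/3}$. By Minkowski's theorem, for each $z\in Z$ we can choose a nonzero $x_z\in\mathcal O$ with
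$$
|\sigma_i(x_z)|\le e^{z_i+\lambda}\qquad\text{for all } i.
$$
In particular, $x_z\in\mathcal B(T)$.

A given $x$ is chosen for at most $2^{(\lambda+1)D}$ vectors $z$. Indeed, if $x_z=x$, then the $D$ integers $z_i+\lambda-\lceil\ln|\sigma_i(x)|\rceil$ are nonnegative, have sum at most $\lambda D$, and determine $z$. There are $\binom{\lambda D+D}{D}\le 2^{(\lambda+1)D}$ such tuples.

Each product $x_zx_{-z}$ lies in $\mathcal B(e^{2\lambda})$, so these products take at most $(2e^{2\lambda}+1)^D$ values. By the pigeonhole principle and the choice of $Y$, some nonzero $c\in\mathcal O$ has at least $32^D$ distinct factorizations $c=xy$ with $x,y\in\mathcal B(T)$.

Let $A=\sigma_1(\mathcal B(2T))$, $B=A/\sigma_1(c)$ and $n=|A|$. Each element of $\mathcal B(T)$ is a difference of two elements of $\mathcal B(2T)$ in at least $|\mathcal B(T)|\ge4^{-D}n$ ways. Hence \eqref{eq:grid} has at least
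$$
32^D\cdot16^{-D}n^2=2^Dn^2
$$
solutions. Since $32^D\le n\le(4T+1)^D$, the theorem holds with $\delta=\ln2/\ln(4T+1)$.
\end{proof}

A rectangle of unit area in $A\times B$ accounts for two solutions of \eqref{eq:grid}, so we obtain the following.

\begin{corollary}
For infinitely many $N$, there is a set of $N$ points in the plane that spans $\Omega(N^{1+\delta/2})$ axis-parallel rectangles of unit area.
\end{corollary}

\section{Discussion and open problems}\label{sec:open}

Theorems~\ref{thm:main} and~\ref{thm:Sn} determine the order of the logarithm in their respective problems, but not the leading constants. For equal minors the base lies between $4/e$ and $4$, and we do not know whether it is smaller than $4$. Within our method, a better base would require nodes whose pairwise differences involve fewer independent factors than the differences of $[N]$ do. For $S_n$, it would be interesting to decide whether $M(n)\le p(n)^{1-c}$ for some $c>0$. Our proofs use the pigeonhole principle, so another natural task is to exhibit exponentially large families of equal minors, or of equal degrees, explicitly.

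For minors of fixed order, gaps remain. We expect the exponents in Theorems~\ref{thm:cubic} and~\ref{thm:three} to be the true ones, and Theorem~\ref{thm:separated} confirms the first of these for separated matrices. The proof of Theorem~\ref{thm:upper} for $r=2$ relies on the positivity of minors of order up to four. For general $TP_2$ matrices we therefore have only the bounds $\Omega(n^3)$ and $O(n^{10/3})$. Lemma~\ref{lem:values} gives nothing when $d$ is fixed and $n$ grows. In that range, we do not know whether the exponent for equal maximal minors of $d\times n$ TP-matrices is bounded as a function of $d$.

Finally, Theorem~\ref{thm:grid} shows that the exponent for unit-area rectangles in $n\times n$ grids is strictly larger than $2$. We have not tried to optimize $\delta$, and we do not improve the upper bound $O(n^{8/3})$. Whether unit-area rectangles and unit distances have the same exponent, in the spirit of the closing suggestion of \cite{FRS}, remains open.

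\end{document}
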